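\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Prob}[Thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title[The sharp range in the Steklov problem for Krein systems]{The Steklov problem for Krein systems: the sharp range of exponents and doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solutions of a Krein system generated by a weight with $[w]_{A_2}\le\gamma$ are uniformly bounded in $L^p_{\rm loc}(w)$ for $p\le 2+c(\gamma-1)^{-1/2}$, and that this range is optimal up to the value of $c$, for every $\gamma>1$. The same is true in each class $A_m$, $1<m<\infty$. Among doubling weights, the Steklov problem has a positive answer exactly when some negative power of the weight is locally integrable. Both results also hold for orthogonal polynomials on the unit circle, where they determine the order of the critical exponent of Alexis, Aptekarev and Denisov.
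\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $w\ge0$ be a weight on $\R$ with $w-1\in L^1(\R)+L^2(\R)$. The measure $w\,d\lambda/2\pi$ generates a Krein system. Its solutions $P(r,\lambda)=P(r,\lambda;w)$, $r\ge0$, are related to the exponentials $e^{i\lambda r}$ as orthogonal polynomials on the unit circle (OPUC) are related to the monomials; see \cite{D06} and Section \ref{s:basics}. We study the following question from \cite{A}.

\begin{Prob}[The Steklov problem]
For which $w$ and which $p>2$ do we have
\begin{equation}\label{local}
\sup_{r\ge0}\|P(r,\cdot)\|_{L^p_w(\Delta)}<\infty\quad\text{for every compact }\Delta\subset\R\,?
\end{equation}
\end{Prob}

A stronger property is the global bound
\begin{equation}\label{global}
\sup_{r\ge0}\|P(r,\lambda)-e^{i\lambda r}\|_{L^p_w(\R)}<\infty .
\end{equation}

\noindent{\bf Definition.} For $1<m<\infty$, the class $A_m$ consists of the weights with
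\[
[w]_{A_m}=\sup_I\,\av{w}_I\,\av{w^{-1/(m-1)}}_I^{m-1}<\infty ,
\]
where $\av{\cdot}_I$ is the average over the interval $I$. A weight is \emph{doubling} if, for some $m>1$ and $T\ge1$,
\begin{equation}\label{doubling}
w(I)\le T\,(|I|/|J|)^m\,w(J)\quad\text{for all intervals }J\subset I .
\end{equation}
This is equivalent to the usual condition $w(2I)\le Cw(I)$. By H\"older's inequality, an $A_m$ weight satisfies \eqref{doubling} with $T=[w]_{A_m}$.\smallskip

The problem was first studied for the OPUC $\varphi_n$, where one asks whether
\begin{equation}\label{opuc}
\sup_n\|\varphi_n\|_{L^p_w(\T)}<\infty .
\end{equation}
By Aptekarev--Denisov--Tulyakov \cite{ADT}, bounds on $\|w\|_q$, $q<\infty$, and $\|w^{-1}\|_\infty$ do not control this supremum for any $p>2$. Nazarov (see \cite{D18}) proved \eqref{opuc} with $p=2+c/T$ when $1\le w\le T$. Denisov--Rush \cite{DR} treated $w^{\pm1}\in\BMO$, Aptekarev--Denisov \cite{AD} treated Muckenhoupt characteristics close to $1$, and Alexis--Aptekarev--Denisov \cite{AAD} treated all of $A_2(\T)$. The last paper introduces the supremum $p_{\rm cr}(t)$ of those $p$ for which \eqref{opuc} holds whenever $[w]_{A_2(\T)}\le t$. It shows that $p_{\rm cr}(t)>2$, that $p_{\rm cr}(t)\to\infty$ as $t\to1$, and that
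\[
p_{\rm cr}(t)<C(t-1)^{-1/2}\quad(1<t\le2),\qquad p_{\rm cr}(t)<2+Ct^{-1/6}\quad(t>2).
\]
To our knowledge, $A_2$ has remained the weakest general condition known to imply \eqref{opuc}; see \cite[Section 1.2]{BN} for a recent account.

Alexis \cite{A} carried the method of \cite{AAD} over to Krein systems. His main theorem gives \eqref{global} when $[w]_{A_2}\le\gamma$, $w-1\in L^1+L^s$, $p\ge s$ and $|\frac1p-\frac12|<\epsilon(\gamma)$. The $\epsilon(\gamma)$ produced by the proof is exponentially small in a weighted norm of the Hilbert transform. Our first theorem enlarges this range on both sides of $2$ and applies to every Muckenhoupt class.

\begin{Thm}\label{t:main}
For each $1<m<\infty$ there is $c=c(m)>0$ with the following property. Let $\gamma>1$, $[w]_{A_m}\le\gamma$ and $w-1\in L^1(\R)+L^s(\R)$, where $1\le s\le2$. Then \eqref{global} holds for all $p>1$ such that
\[
s\le p\le 2+\frac{c}{\sqrt{\gamma-1}} .
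\]
\end{Thm}

It is shown in \cite{A} that the restriction $p\ge s$ cannot be relaxed. The upper restriction is also sharp, for small and large $\gamma$ alike.

\begin{Thm}\label{t:sharp}
For each $1<m<\infty$ there is $C=C(m)$ with the following property. For every $\gamma>1$ there is a weight with $[w]_{A_m}\le\gamma$, $w^{\pm1}\in L^\infty(\R)$ and $w=1$ outside $[-1,1]$, such that
\[
\sup_{r\ge0}\|P(r,\cdot)\|_{L^p_w([-1,1])}=\infty\quad\text{for all }p\ge2+\frac{C}{\sqrt{\gamma-1}} .
\]
\end{Thm}

If one only asks for some $p>2$, no Muckenhoupt condition is needed, and among doubling weights there is a complete answer. We set $0^{-\delta}=\infty$.

\begin{Thm}\label{t:doubling}
Let $w$ be doubling, with $w-1\in L^1(\R)+L^2(\R)$.
\begin{enumerate}
\item \eqref{local} holds for some $p>2$ if and only if $w^{-\delta}\in L^1_{\rm loc}(\R)$ for some $\delta>0$.
\item \eqref{global} holds for some $p>2$ if and only if $\int_{\{w<1/2\}}w^{-\delta}<\infty$ for some $\delta>0$.
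\end{enumerate}
\end{Thm}

The proofs also work on the circle.

\begin{Thm}\label{t:circle}
\begin{enumerate}
\item For all $t>1$ we have $p_{\rm cr}(t)-2\sim(t-1)^{-1/2}$. The same holds with $A_m(\T)$, $1<m<\infty$, in place of $A_2(\T)$.
\item A doubling weight on $\T$ satisfies \eqref{opuc} for some $p>2$ if and only if $w^{-\delta}\in L^1(\T)$ for some $\delta>0$.
\end{enumerate}
\end{Thm}

In particular, Nazarov's exponent $2+c/T$ improves to $2+c/\sqrt T$.

We now describe the method and its sources. The papers \cite{AAD,A} compare $w$ with the constant weight and invert $I-Q$, where $Q=E-E^*$ and $E=w^{1/2}\mathcal P_{[0,r]}w^{-1/2}$ is a conjugated Fourier projection. This device goes back to Kerzman--Stein \cite{KS}. We keep it, but compare $w$ with a Bernstein--Szeg\H o weight that follows the averages of $w$ at scale $1/r$. This yields a projection of norm $O(\sqrt T)$ under \eqref{doubling} alone. A short semigroup argument, which is a quantitative case of Shneiberg's theorem \cite{Sh}, then inverts $I-Q$ for $p-2\lesssim T^{-1/2}$. Replacing a doubling weight by its averages and by polynomials is an idea of Mastroianni--Totik \cite{MT}; related descriptions of weighted Paley--Wiener spaces are due to Lyubarskii--Seip \cite{LS}. Necessity in Theorem \ref{t:doubling} uses the classical test-function bound for Christoffel functions, as in \cite{MNT}. For Theorem \ref{t:sharp} we take a two-scale limit in the sense of \cite{Ng} and arrive at a Riemann--Hilbert problem with one jump, whose local analysis is classical \cite{GK}.

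\subsection{Questions left open}
We determine the order of the critical exponent, but not its exact value. In the example of Theorem \ref{t:sharp}, the ratio $\sup w/\inf w$ may be much larger than $\gamma$, so we do not show that $2+c/\sqrt T$ is optimal in the smaller class $1\le w\le T$. We also do not revisit the perturbative norm estimate or the remainder estimates of \cite{A}.

\subsection{Organization}
Section \ref{s:basics} collects the facts on Krein systems that we need, and Section \ref{s:BS} introduces the comparison weight. Theorems \ref{t:main}, \ref{t:doubling} and \ref{t:sharp} are proved in Sections \ref{s:main}, \ref{s:doubling} and \ref{s:sharp}. The proofs of the technical lemmas are postponed to Sections \ref{s:weights} and \ref{s:invert}. Theorem \ref{t:circle} is proved in Appendix \ref{s:circle}.

\subsection{Notation}
The constants in $\lesssim$ and $\sim$ may depend on $m$ and on any subscripts, but not otherwise on $w$, $r$ or the exponents. A quantity is \emph{uniformly bounded} if it has a bound independent of $r$; this bound may depend on $w$ and on the exponents. We write $\|\cdot\|_t$ for the unweighted $L^t$ norm and $t'=t/(t-1)$.

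The \emph{spectrum} of $\int g(t)e^{i\lambda t}dt$ is the support of $g$. The subspaces of $L^2(\R)$ with spectrum in $[0,\infty)$, $(-\infty,0]$ and $[0,r]$ are $H^2_+$, $H^2_-$ and $\PW_r$. The projection onto $H^2_+$ is $\mathcal P_+g=(g+i\tilde g)/2$, where $\tilde g$ is the Hilbert transform. Its norm on $L^t$ is $\lesssim\max(t,t')$. The space $H^\infty$ refers to the upper half-plane.

\section{Background on Krein systems}\label{s:basics}

Let $H(x)=\frac1{2\pi}\int(w-1)e^{i\lambda x}d\lambda$, and let $\mathcal H_r$ be the operator on $L^2(0,r)$ with kernel $H(x-y)$. If $\Gamma_r$ is the kernel of $I-(I+\mathcal H_r)^{-1}$, then
\[
P(r,\lambda)=e^{i\lambda r}-\int_0^r\Gamma_r(r,t)e^{i\lambda t}\,dt .
\]
For real $\lambda$ put $P_*=e^{i\lambda r}\ov{P}$ and $Y_r=P_*(r,\cdot)-1$. Thus $|P_*|=|P|$ and $|Y_r|=|P-e^{i\lambda r}|$. We use three facts from \cite{D06} and \cite[Sections 2--4]{A}.

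\begin{enumerate}[label=(K\arabic*)]
\item $Y_r\in\PW_r$, and $\sup_{r\le R}\|Y_r\|_\infty<\infty$ for every $R$.
\item $\int(wP_*-1)\ov f\,d\lambda=0$ for every $f\in\PW_r$.
\item Every $f\in\PW_R$ equals $\int_0^Rg(r)P(r,\cdot)\,dr$ for some $g$ with $\int_0^R|g|^2=\frac1{2\pi}\int|f|^2w$.
\end{enumerate}

The integral in (K2) converges because $\|f\|_\infty\le r^{1/2}\|f\|_2$ on $\PW_r$. In \cite{A} the orthogonality is stated for $wP-e^{i\lambda r}$; the map $f\mapsto e^{i\lambda r}\ov f$ turns it into (K2).

\section{Comparison with a Bernstein--Szeg\H o weight}\label{s:BS}

In Sections \ref{s:BS}--\ref{s:doubling}, \ref{s:weights} and \ref{s:invert}, the weight satisfies \eqref{doubling} and $w-1\in L^1+L^s$ for some $s\in[1,2]$. We fix $r>0$ and usually omit it from the notation.

Put $N=m+2$, and let $k$ be the multiple of $(1+|x|)^{-N}$ with integral $1$. Fix a Schwartz function $\kappa\ge0$ with integral $1$, spectrum in $[-1,1]$ and $\kappa(0)>0$. Fix also a Schwartz function $\psi$ with $\int\psi(x)e^{-itx}dx=1$ for $|t|\le1$. Write $k_r(x)=rk(rx)$, and define $\kappa_r,\psi_r$ in the same way. Then $f=\psi_r*f$ on $\PW_r$, and
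\begin{equation}\label{slow}
(k_r*g)(x)\le(1+r|x-y|)^N(k_r*g)(y)\qquad(g\ge0).
\end{equation}
Define
\[
U=k_r*w,\qquad \frac1W=\kappa_r*\frac1U,\qquad v=\frac wW,\qquad u=k_r*|w-1| .
\]
Let $\mathcal I_r$ be the partition of $\R$ into the intervals $[2\pi j/r,2\pi(j+1)/r)$. For $x\in I\in\mathcal I_r$ put
\[
\omega(x)=\av{|v-1|}_I,\qquad h^\sharp(x)=\sup_I|h| .
\]

\begin{Lem}\label{l:W}
Let $x\in I\in\mathcal I_r$.
\begin{enumerate}
\item $W\sim U$. Hence $W(x)\lesssim(1+r|x-y|)^NW(y)$ for all $y$, and $\av w_I\lesssim W(x)$.
\item If $J\ni x$ is an interval of length $2\pi\eta/r$, $0<\eta\le1$, then $W(x)\lesssim_\eta T\av w_J$.
\item If $u(x)\le\frac12$, then $W\sim1$ and $|W^{-1}-1|\lesssim u(x)$ on $I$. In all cases, $\omega\lesssim\min(1,u)$.
\item If $[w]_{A_m}\le1+\tau\le2$, then $\omega\lesssim\sqrt\tau$.
\end{enumerate}
\end{Lem}

This is proved in Section \ref{s:weights}. Write $w-1=f_1+f_2$ with $f_1\in L^1$ and $f_2\in L^s$. For $t\ge s$ we have $\min(1,u)^t\lesssim k_r*|f_1|+(k_r*|f_2|)^s$. Therefore
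\begin{equation}\label{omega}
\|\min(1,u)\|_t\ \text{ and }\ \|\omega\|_t\ \text{ are uniformly bounded for each }t\ge s .
\end{equation}

The function $U$ is continuous and positive, it tends to $1$ at infinity, and $U-1\in L^2$. So for fixed $r$ we have $W^{\pm1}\in L^\infty$ and $\log W\in L^2$, and $W^{-1}-1$ is an $L^2$ function with spectrum in $[-r,r]$. Set
\[
F=\exp(-\mathcal P_+\log W),\qquad K=F^{-1}\PW_r .
\]

\begin{Lem}\label{l:F}
\begin{enumerate}
\item $|F|^2=1/W$, $F^{\pm1}\in H^\infty$, and $F-1\in\PW_r$.
\item $K$ is a closed subspace of $H^2_+$ contained in $L^\infty$. The orthogonal projection $\Pi$ onto $K$ satisfies $\|\Pi g\|_t\lesssim\max(t,t')\|g\|_t$ for $1<t<\infty$.
\item If $h\in K$ and $f=Fh$, then
\[
h^\sharp+r^{-1}W^{1/2}(f')^\sharp\lesssim k_r*|h| .
\]
In particular, $\|h^\sharp\|_t\lesssim\|h\|_t$ for $1\le t\le\infty$.
\item $P_*=F(1+Z)$, where $Z\in K$ and
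\begin{equation}\label{Z}
\int vZ\ov h=\int(1-v)\ov h\qquad\text{for all }h\in K .
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
The function $\mathcal P_+\log W$ lies in $H^2_+$, and its real part is the Poisson integral of the bounded function $\frac12\log W$. Hence $|F|^2=1/W$, $F^{\pm1}\in H^\infty$ and $F-1\in H^2_+$. Since $e^{i\lambda r}W^{-1}\in H^\infty$, the unimodular function
\[
\Theta=e^{i\lambda r}\ov F/F=e^{i\lambda r}W^{-1}F^{-2}
\]
is inner. Moreover, $e^{i\lambda r}(\ov F-1)=\Theta F-e^{i\lambda r}\in H^\infty\cap L^2\subset H^2_+$. This proves (a).

We have $Fh\in\PW_r$ exactly when $Fh$ and $e^{i\lambda r}\ov{Fh}=F\Theta\ov h$ both lie in $H^2_+$. Thus $K=H^2_+\ominus\Theta H^2_+$ and $\Pi=\mathcal P_+-\Theta\mathcal P_+\ov\Theta$, which gives (b).

For (c), let $x,x'$ lie in the same $I\in\mathcal I_r$. By Lemma \ref{l:W}(a),
\[
W(x)^{1/2}|f(x')|\lesssim\int|\psi_r(x'-y)|(1+r|x-y|)^{N/2}|h(y)|\,dy\lesssim(k_r*|h|)(x).
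\]
The derivative is estimated in the same way, using $f'=(\psi_r)'*f$.

Finally, $Z=(Y_r-(F-1))/F$ lies in $K$. Taking $f=Fh$ in (K2) gives $\int(v(1+Z)-\ov F)\ov h=0$. Since $F-1$ and $h$ are in $H^2_+$, we have $\int(F-1)h=0$, and \eqref{Z} follows.
\end{proof}

\section{The Steklov problem for an $A_m$ weight: proof of Theorem \ref{t:main}}\label{s:main}

We first estimate $Z$ and then return to $Y_r$. The main tool is the following lemma, proved in Section \ref{s:invert}.

\begin{Lem}\label{l:invert}
There is $c_1=c_1(m)\in(0,1)$ such that, for $2\le q\le2+c_1T^{-1/2}$ and $h\in K$,
\[
\|h\|_q\lesssim T\,\sup\Big\{\Big|\int vh\ov g\Big|:\ g\in K,\ \|g\|_{q'}\le1\Big\}.
\]
\end{Lem}

\begin{Prop}\label{p:Z}
The norm $\|Z\|_q$ is uniformly bounded in each of the following cases:
\begin{enumerate}
\item $2\le q\le2+c_1T^{-1/2}$;
\item $q>1$ and $s\le q<2$;
\item $[w]_{A_m}\le1+\tau\le2$ and $2\le q\le c_2\tau^{-1/2}$, where $c_2=c_2(m)>0$.
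\end{enumerate}
\end{Prop}

\begin{proof}
For $g\in K$, \eqref{Z} and Lemma \ref{l:F}(c) give
\[
\Big|\int vZ\ov g\Big|\le\int\omega g^\sharp\lesssim\|\omega\|_q\|g\|_{q'} .
\]
So (a) follows from Lemma \ref{l:invert} and \eqref{omega}.

For the other cases, rewrite \eqref{Z} as $\int Z\ov h=\int(1-v)(1+Z)\ov h$. Take $h=\Pi g$ with $g\in L^2\cap L^{q'}$. Since $\int Z\ov h=\int Z\ov g$, duality and Lemma \ref{l:F} give
\begin{equation}\label{boot}
\|Z\|_q\lesssim\max(q,q')\big(\|\omega\|_q+\|\omega Z^\sharp\|_q\big).
\end{equation}
In case (b), define $t>2$ by $\frac1t=\frac1q-\frac12$. Then $\|\omega Z^\sharp\|_q\lesssim\|\omega\|_t\|Z\|_2$, which is uniformly bounded by (a) and \eqref{omega}. In case (c), Lemma \ref{l:W}(d) gives $\|\omega Z^\sharp\|_q\lesssim\sqrt\tau\|Z\|_q$. This is finite because $Z\in L^2\cap L^\infty$. If $c_2$ is small, the term is absorbed into the left side of \eqref{boot}.
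\end{proof}

For $q>2$ and $\delta>0$, let
\[
p(q,\delta)=2+\frac{2\delta(q-2)}{q+2\delta}\in(2,q).
\]
This is the solution $p$ of the equation $(\frac p2-1)\frac q{q-p}=\delta$.

\begin{Prop}\label{p:global}
Suppose that $\int_{\{w<1/2\}}w^{-\delta}<\infty$ for some $\delta>0$, and that $\|Z\|_q$ is uniformly bounded for some $q>2$. Then \eqref{global} holds for all $p>1$ with $s\le p\le p(q,\delta)$.
\end{Prop}

\begin{proof}
Jensen's inequality gives $|Y_r|^p\lesssim_p|\psi_r|*|Y_r|^p$. Also $|\psi|\lesssim k$ and $Y_r=FZ+(F-1)$. Hence
\begin{equation}\label{split}
\int|Y_r|^pw\lesssim_p\int|Y_r|^pW\lesssim_p\int|Z|^pW^{1-p/2}+\int|F-1|^pW .
\end{equation}

Let $\Omega=\{u>\frac12\}$. We claim that
\begin{equation}\label{bad}
\int_\Omega\big(1+W+W^{-\delta}\big)\quad\text{is uniformly bounded.}
\end{equation}
Indeed, on $\Omega$ we have $1+W\lesssim u\le2(u-\frac14)_+$, and everywhere $U^{-\delta}\le2^\delta+(U^{-\delta}-2^\delta)_+$. By Jensen's inequality,
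\[
\int(u-\tfrac14)_+\le\int(|w-1|-\tfrac14)_+<\infty,\qquad \int(U^{-\delta}-2^\delta)_+\le\int(w^{-\delta}-2^\delta)_+<\infty .
\]
This proves \eqref{bad}. Outside $\Omega$, Lemma \ref{l:W}(c) gives $W\sim1$ and $|\log W|\lesssim\min(1,u)$.

Consider the first term on the right of \eqref{split}. Its part outside $\Omega$ is $\lesssim_p\|Z\|_p^p$, which is uniformly bounded by Proposition \ref{p:Z}(a),(b) and the hypothesis. By H\"older's inequality, its part on $\Omega$ is at most
\[
\|Z\|_2^p\Big(\int_\Omega W\Big)^{1-p/2}\quad(p\le2),\qquad
\|Z\|_q^p\Big(\int_\Omega(1+W^{-\delta})\Big)^{1-p/q}\quad(2<p\le p(q,\delta)).
\]
Both are uniformly bounded by \eqref{bad}.

Consider the second term. On $\Omega$ we have $|F-1|^pW\lesssim_pW^{1-p/2}+W$, and \eqref{bad} applies because $\frac p2-1\le\delta$. For the rest, put $g_1=1_\Omega\log W$ and $g_2=\log W-g_1$. Then $\|g_1\|_1$ and $\|g_2\|_p$ are uniformly bounded, by \eqref{bad} and \eqref{omega}. Outside $\Omega$,
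\[
|F-1|\le\big||F|-1\big|+\big|F/|F|-1\big|\lesssim|g_2|+|\tilde g_2|+\min(1,|\tilde g_1|).
\]
The Hilbert transform is bounded on $L^p$ and is of weak type $(1,1)$. Since $p>1$, the latter gives $\int\min(1,|\tilde g_1|)^p\lesssim_p\|g_1\|_1$. So the second term is uniformly bounded as well.
\end{proof}

The last ingredient is the integrability of negative powers of $w$; see Section \ref{s:weights} for the proof.

\begin{Lem}\label{l:negative}
Let $[w]_{A_m}\le1+\tau$. Then $\int_{\{w<1/2\}}w^{-\delta}<\infty$ for $\delta=1/(m-1)$. If $\tau\le1$, the same holds for $0<\delta\le c_3\tau^{-1/2}$, where $c_3>0$ is absolute.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\tau=\gamma-1$. Suppose first that $\tau\le1$ is so small that $q=\min(c_2,c_3)\tau^{-1/2}\ge4$. Proposition \ref{p:Z}(c) and Lemma \ref{l:negative} allow us to apply Proposition \ref{p:global} with this $q$ and $\delta=q/2$. Here $p(q,\delta)=1+q/2\ge2+q/4$, as required.

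Otherwise $\tau\gtrsim1$, so $\gamma\sim\tau$. Use Proposition \ref{p:Z}(a) with $T=\gamma$ and $q=2+c_1\gamma^{-1/2}$, and take $\delta=1/(m-1)$. Then $p(q,\delta)-2\sim\gamma^{-1/2}\sim\tau^{-1/2}$.
\end{proof}

\section{Doubling weights: proof of Theorem \ref{t:doubling}}\label{s:doubling}

\emph{Sufficiency.} Let $q=2+c_1T^{-1/2}$ and $p=p(q,\delta)$. In (b), apply Propositions \ref{p:Z}(a) and \ref{p:global}. In (a), let $\Delta'$ be the closed $1$-neighborhood of $\Delta$. By (K1) we may assume that $r\ge2\pi$. For $I\in\mathcal I_r$, Lemmas \ref{l:W}(a) and \ref{l:F}(d) give
\[
\int_I|P|^pw\lesssim_p\int_I(1+Z^\sharp)^p\av w_I^{1-p/2}.
\]
Sum over the intervals $I$ that meet $\Delta$. Using H\"older's inequality and $\av w_I^{-\delta}\le\av{w^{-\delta}}_I$, we obtain
\begin{equation}\label{localbound}
\int_\Delta|P|^pw\lesssim_p\|1+Z^\sharp\|_{L^q(\Delta')}^p\Big(\int_{\Delta'}w^{-\delta}\Big)^{1-p/q}.
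\end{equation}
The right side is uniformly bounded.

\emph{Necessity.} Write $U_R=k_R*w$. The function $f(\lambda)=e^{iR\lambda/2}\kappa(R(\lambda-x)/2)$ lies in $\PW_R$ and satisfies $\int|f|^2w\lesssim U_R(x)/R$. By (K3) and the Cauchy--Schwarz inequality, there is $c_0=c_0(m)>0$ such that
\begin{equation}\label{christoffel}
\frac1R\int_0^R|P(r,x)|^2dr\ge\frac{c_0}{U_R(x)} .
\end{equation}
For $I\in\mathcal I_R$, Lemma \ref{l:W}(a),(b) and Jensen's inequality now give
\begin{equation}\label{lower}
\int_IU_R^{1-p/2}\lesssim_{p,T}\int_IU_R^{-p/2}w\lesssim_p\frac1R\int_0^R\int_I|P(r,\cdot)|^pw\,d\lambda\,dr .
\end{equation}
We have $U_R\to w$ almost everywhere as $R\to\infty$. If \eqref{local} holds, we sum \eqref{lower} over the $I$ that meet $\Delta$, and Fatou's lemma gives $\int_\Delta w^{1-p/2}<\infty$.

Suppose now that \eqref{global} holds. Since $|P|\le1+|Y_r|$, the bound \eqref{christoffel} holds with $Y_r$ in place of $P$ and $c_0/4$ in place of $c_0$ wherever $U_R\le c_0/4$. Hence \eqref{lower} holds for $Y_r$ on those $I$ where $\sup_IU_R\le c_0/4$. Put $c'=\frac14c_0(1+2\pi)^{-N}$. By \eqref{slow}, almost every point of $\{w<c'\}$ lies in such an interval for all large $R$. Summing and using Fatou's lemma, we get $\int_{\{w<c'\}}w^{1-p/2}<\infty$. As $\{w<1/2\}$ has finite measure, the proof is complete. \qed

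\section{Sharpness: proof of Theorem \ref{t:sharp}}\label{s:sharp}

Let $V$ be a positive, continuous, even, $2\pi$-periodic function with mean $1$. Assume that
\[
\rho=\frac1{2\pi}\int_0^{2\pi}V(t)\cos t\,dt\in(0,1),\qquad\text{and put}\quad p_0=\frac{\pi}{\arcsin\rho}.
\]
We insert into the weight a copy of $V$ that oscillates at frequency $r$ and has a jump in its phase.

\begin{Lem}\label{l:blowup}
Let $J=[x_0-\ell,x_0+\ell]$. Suppose that $w_0^{\pm1}\in L^\infty$, that $w_0-1$ has compact support, and that $w_0=1$ on $J$. Define $w_r(\lambda)=V(r|\lambda-x_0|+\frac\pi2)$ on $J$ and $w_r=w_0$ elsewhere. Then
\[
\lim_{r\to\infty}\|P(r,\cdot;w_r)\|_{L^{p_0}(J)}=\infty .
\]
\end{Lem}

\begin{proof}
Translating the weight translates $P_*$, so we assume $x_0=0$. Write $P_*=1+Y_r$ for the solution associated with $w_r$. Taking $f=Y_r$ in (K2) shows that $\|Y_r\|_2$ is bounded. Suppose that $\|P_*\|_{L^{p_0}(J)}$ is bounded along a sequence $r\to\infty$.

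\emph{Step 1: the limit problem.} Along a subsequence we have weak limits in $L^2$,
\[
Y_r\rightharpoonup\alpha-1\in H^2_+,\qquad e^{-i\lambda r}Y_r\rightharpoonup\beta\in H^2_-,
\]
and $\alpha,\beta\in L^{p_0}(J)$. For integers $j\ne0,1$, the spectrum of $e^{-ij\lambda r}Y_r$ escapes to infinity, so these functions tend weakly to $0$.

On each half of $J$, the weight $w_r$ is a periodic function of $r\lambda$. Its Fourier coefficients of orders $0,1,-1$ are $1,b,\ov b$, where $b=i\rho\,\mathrm{sgn}(\lambda)1_J$. Approximating $V$ uniformly by trigonometric polynomials, we find that in $L^2(\R)$
\[
w_rP_*-1\rightharpoonup A-1,\qquad e^{-i\lambda r}(w_rP_*-1)\rightharpoonup B,
\]
where
\[
A=w_0\alpha+\ov b\beta,\qquad B=w_0\beta+b\alpha .
\]
By (K2), $A-1\in H^2_-$ and $B\in H^2_+$. Therefore
\begin{equation}\label{det}
w_0(|\alpha|^2-|\beta|^2)-1=\ov A\alpha-B\ov\beta-1
\end{equation}
is a function in $L^1+L^2$ with spectrum in $[0,\infty)$. It is real-valued, so it vanishes. In particular, $|\alpha|\ge1$ almost everywhere on $J$.

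\emph{Step 2: the singularity at $0$.} Write $\rho=\sin\chi$, where $\chi=\pi\nu$ and $\nu=1/p_0\in(0,\frac12)$. For $\sigma=\pm1$ define
\[
G_\sigma^+=\alpha\cos\chi+\sigma B,\qquad G_\sigma^-=A+\sigma\beta\cos\chi .
\]
Up to additive constants, $G^\pm_\sigma\in H^2_\pm$. On $J$, with $\epsilon=\mathrm{sgn}\,\lambda$, a direct computation gives
\[
G_\sigma^+=e^{i\sigma\epsilon\chi}\alpha+\sigma\beta=e^{i\sigma\epsilon\chi}G_\sigma^- .
\]
Let $g_\sigma(z)=(-iz)^{\sigma\nu}G^+_\sigma(z)$ in the upper half-plane and $g_\sigma(z)=(iz)^{\sigma\nu}G^-_\sigma(z)$ in the lower one, with principal branches. The two powers have boundary values $|\lambda|^{\sigma\nu}e^{\mp i\sigma\epsilon\chi/2}$, so the two boundary values of $g_\sigma$ agree on $J$. They are attained in $L^1(J)$, because $\nu<\frac12$ and each factor converges in $L^2(J)$. By Morera's theorem, $g_\sigma$ is holomorphic in the disc $|z|<\ell$.

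On $J$ we thus have $|G^+_\sigma|=|\lambda|^{-\sigma\nu}|g_\sigma|$. Since $G_1^+\in L^{p_0}(J)$ and $p_0\nu=1$, necessarily $g_1(0)=0$. So both $G_1^+$ and $G_{-1}^+$ tend to $0$ as $\lambda\to0$. Their sum is $2\alpha\cos\chi$, which contradicts $|\alpha|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
\emph{Step 1: one weight for infinitely many $r$.} We shall take the disjoint intervals $J_j=[2^{-j}-\ell_j,2^{-j}+\ell_j]$, $j\ge1$, with $\ell_j\in2\pi\mathbb Q$ and $0<\ell_j\le2^{-j-2}$, and integers $r_j$ with $r_j\ell_j\in2\pi\mathbb N$. We put
\begin{equation}\label{example}
w(\lambda)=V\big(r_j|\lambda-2^{-j}|+\tfrac\pi2\big)\ \text{ on }J_j,\qquad w=1\ \text{ elsewhere.}
\end{equation}
Let $w^{(j)}$ be the weight obtained by using only $J_1,\dots,J_j$. Once $\ell_j$ and $w^{(j-1)}$ are fixed, Lemma \ref{l:blowup} provides $r_j$ with $\|P(r_j,\cdot;w^{(j)})\|_{L^{p_0}(J_j)}\ge j$.

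Let $D$ be the difference of the functions $P_*(r_j,\cdot)$ for $w$ and for $w^{(j)}$. Subtracting the two identities (K2), with $f=D$, gives
\[
\|D\|_\infty\le r_j^{1/2}\|D\|_2\le\frac{r_j^{1/2}}{\min V}\,\|P(r_j,\cdot;w^{(j)})\|_\infty\,\|w-w^{(j)}\|_2 .
\]
We choose the later lengths $\ell_{j+1},\ell_{j+2},\dots$ so small that this is at most $1$. Then $\|P(r_j,\cdot;w)\|_{L^p_w([-1,1])}\to\infty$ for $p=p_0$, and hence for all $p\ge p_0$.

\emph{Step 2: the profile.} For $0<a<1$ and $M\ge1$, let
\[
\Lambda(t)=\min(|1-e^{it}|^{-1},M),\qquad V=\Lambda^a/\mu_a,
\]
where $\mu_a$ is the mean of $\Lambda^a$. Then $2^{-a}\le\mu_a\lesssim(1-a)^{-1}$. The derivative of $\sin^{1-a}(t/2)\cos(t/2)$ is $\frac14\sin^{-a}(t/2)((2-a)\cos t-a)$. Integrating it over $[0,2\pi]$ shows that $\rho\to a/(2-a)$ as $M\to\infty$. Fix $M$ so large that $\rho\ge a/2$ and $1-\rho\le2(1-a)$. Then
\begin{equation}\label{p0}
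p_0-2=\frac{2\arccos\rho}{\arcsin\rho}\lesssim\frac{\sqrt{1-a}}a .
\end{equation}

\emph{Step 3: the characteristic.} Each $J_j$ is a union of \emph{cells}, on which $w$ is a rescaled copy of $V|_{[\pi/2,5\pi/2]}$ or of its mirror image. We claim that for every interval $I$, uniformly in $M$,
\begin{equation}\label{A1}
\av w_I\lesssim(1-a)^{-1}\inf_Iw .
\end{equation}
If $I$ lies in one cell, this is the standard estimate for $|x|^{-a}$, which survives truncation from above. Otherwise $I$ meets each cell in an interval containing an endpoint of that cell. If such an interval fills at least an eighth of the cell, the average of $w$ over it is at most $8$. If not, it stays away from the peak at $t=2\pi$, and $w\lesssim1$ on it. Thus $\av w_I\lesssim1$. Since $w\gtrsim1-a$, \eqref{A1} follows. In particular, $[w]_{A_m}\lesssim(1-a)^{-1}$.

For small $a$ we need a better bound. Write $\log w=af-(\log\mu_a)1_{\bigcup J_j}$, where $f$ is built from $\log\Lambda$ and does not involve $a$. Applying \eqref{A1} with $a=\frac12$, the same $M$ and the same cells gives $\|f\|_{\BMO}\lesssim1$. For $a\le\frac12$ we have $2^{-a}\le\mu_a\le\mu_{1/2}^{2a}$, and hence $\|\log w\|_{\BMO}\lesssim a$. Let $g=\log w-\av{\log w}_I$, so that $\av g_I=0$. For $a\le a_0(m)$, the John--Nirenberg inequality and $e^x\le1+x+x^2e^{|x|}$ give
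\[
\av{e^{tg}}_I-1\lesssim a^2\qquad\text{for }t=1\text{ and }t=-1/(m-1).
\]
So $[w]_{A_m}-1\lesssim a^2$ for such $a$.

Altogether, $[w]_{A_m}\le1+C(m)a^2/(1-a)$ for all $a\in(0,1)$. Choose $a$ so that the right side equals $\gamma$. Then \eqref{p0} gives $p_0-2\lesssim(\gamma-1)^{-1/2}$.
\end{proof}

\section{Proofs of Lemmas \ref{l:W} and \ref{l:negative}}\label{s:weights}

We start with a known estimate (cf.\ \cite{Ko}): if $[w]_{A_m}\le1+\tau\le2$, then
\begin{equation}\label{osc}
\|\log w\|_{\BMO}\lesssim\sqrt\tau,\qquad\av{|w-\av w_I|}_I\lesssim\sqrt\tau\,\av w_I ,
\end{equation}
with absolute constants. To see this, let $g=\log w-\av{\log w}_I$. Jensen's inequality gives $\av{e^g}_I\le1+\tau$, that is, $\av{e^g-1-g}_I\le\tau$. Since $e^x-1-x\gtrsim\min(x^2,|x|)$, we get $\av{|g|}_I\lesssim\sqrt\tau$, and then $\av{|e^g-1|}_I\lesssim\sqrt\tau$. These two bounds imply \eqref{osc}.

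\begin{proof}[Proof of Lemma \ref{l:W}]
(a) By \eqref{slow}, the ratio $U(x)/W(x)$ lies between the two constants $\int\kappa(t)(1+|t|)^{\pm N}dt$. The other claims follow from \eqref{slow} and $\av w_I\lesssim U(x)$.

(b) Let $B_j$ be the interval with center $x$ and radius $2\pi2^j/r$. For $g\ge0$ we have
\begin{equation}\label{dyadic}
(k_r*g)(x)\lesssim\sum_{j\ge0}2^{-j(m+1)}\av g_{B_j}.
\end{equation}
By \eqref{doubling}, $\av w_{B_j}\le T(2^{j+1}/\eta)^{m-1}\av w_J$. Summing proves (b).

(c) If $u(x)\le\frac12$, then $\frac12\le U(x)\le\frac32$, so $W\sim1$ on $I$. By \eqref{slow},
\[
|U(y)^{-1}-1|\le u(y)/U(y)\le2(1+r|x-y|)^{2N}u(x).
\]
Convolving with $\kappa_r$ gives $|W^{-1}-1|\lesssim u(x)$ on $I$. Since $|v-1|\le|w-1|/W+|W^{-1}-1|$, we get $\omega(x)\lesssim u(x)$. The bound $\omega\lesssim1$ always holds, by (a).

(d) Put $a_j=\av w_{B_j}$. By \eqref{doubling} and \eqref{osc}, $a_j\lesssim2^{j(m-1)}a_0$ and $|a_{j+1}-a_j|\lesssim\sqrt\tau\,a_{j+1}$. Hence
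\[
\av{|w-a_0|}_{B_j}\lesssim\sqrt\tau\,(j+1)2^{j(m-1)}a_0 .
\]
Now \eqref{dyadic} gives $(k_r*|w/a_0-1|)(x)\lesssim\sqrt\tau$. The proof of (c) did not use the decay of $w-1$, so it applies to $w/a_0$. That weight has the same $v$ as $w$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:negative}]
For the stated values of $\delta$ there is $C$ with $\av{w^{-\delta}}_I\le C\av w_I^{-\delta}$ for all $I$. For $\delta=1/(m-1)$ this is the definition of $A_m$. For $\delta\le c_3\tau^{-1/2}$ it follows from \eqref{osc}, the John--Nirenberg inequality, and $\av w_I\le2\exp\av{\log w}_I$.

The set $G=\{w<\frac12\}$ has finite measure. The maximal dyadic intervals $I$ with $|G\cap I|>|I|/4$ cover almost all of $G$ and have total length at most $4|G|$. By maximality $|G\cap I|\le|I|/2$, so $\av w_I\ge\frac14$. Therefore $\int_Gw^{-\delta}\le C4^{\delta+1}|G|$.
\end{proof}

\section{Inverting $I-Q$: proof of Lemma \ref{l:invert}}\label{s:invert}

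Divide each interval of $\mathcal I_r$ into $1/\eta$ equal parts $J$, where the integer $1/\eta$ is chosen below. Let $X^t$ be the space with norm
\[
\|g\|_{X^t}=\Big\|\sum_J\av{|g|^2}_J^{1/2}1_J\Big\|_t .
\]
It is a copy of $\ell^t(L^2)$. Thus $X^2=L^2$, the spaces increase with $t$, the dual of $X^t$ is $X^{t'}$, and the Riesz--Thorin theorem holds on this scale \cite{BP}. In this section $\frac43\le t\le4$.

\emph{Step 1: a projection of norm $O(\sqrt T)$.} For $h\in K$ and $g\in L^2$, put
\[
Sh=v^{1/2}h,\qquad \mathcal Eg=\frac1F\sum_J\frac{1_J}{w(J)}\int_Jg\,\frac F{|F|}\,w^{1/2}.
\]
Since $\av v_J\lesssim_\eta1$, Lemma \ref{l:F}(c) gives $\|Sh\|_{X^t}\lesssim_\eta\|h\|_t$. By the Cauchy--Schwarz inequality and Lemma \ref{l:W}(b), on each $J$ we have
\[
|\mathcal Eg|\le(W/\av w_J)^{1/2}\av{|g|^2}_J^{1/2}\lesssim_\eta\sqrt T\,\av{|g|^2}_J^{1/2}.
\]
Hence $\|\mathcal Eg\|_t\lesssim_\eta\sqrt T\|g\|_{X^t}$.

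If $f=Fh$, then $\mathcal ESh=F^{-1}w(J)^{-1}\int_Jfw$ on $J$. By Lemma \ref{l:F}(c),
\[
|h-\mathcal ESh|\le W^{1/2}|J|(f')^\sharp\lesssim\eta\,k_r*|h| ,
\]
with a constant independent of $\eta$. We may therefore fix $\eta=\eta(m)$ so that $D=\Pi(I-\mathcal ES)\Pi$ has norm at most $\frac12$ on every $L^t$, $\frac43\le t\le4$. Define
\[
L=(I-D)^{-1}\Pi\mathcal E .
\]
Then $L$ maps $L^2$ into $K$, $LSh=h$ for $h\in K$, and
\begin{equation}\label{L}
\|Lg\|_t\lesssim\sqrt T\,\|g\|_{X^t}.
\end{equation}
So $E=SL$ is a projection of $L^2$ onto $SK$, with norm $\lesssim\sqrt T$ on each $X^t$. By duality, $E^*$ obeys the same bound.

\emph{Step 2: inversion.} The operator $Q=E-E^*$ is skew-adjoint on $L^2$. Its norm on $X^4$ is at most some $M\sim\sqrt T$, and we may assume $M\ge1$. For $y\ge0$, the operator $e^{yQ}$ is unitary on $X^2$ and has norm at most $e^{My}$ on $X^4$. Let $2\le q\le2+\frac1{2M}$, and write $\frac1q=\frac{1-\vartheta}2+\frac\vartheta4$. Then $\vartheta=2(q-2)/q\le\frac1{2M}$, so by interpolation $e^{yQ}$ has norm at most $e^{y/2}$ on $X^q$. On $L^2$ we have
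\[
(I-Q)^{-1}=\int_0^\infty e^{-y}e^{yQ}\,dy .
\]
It follows that
\begin{equation}\label{inverse}
\|(I-Q)^{-1}g\|_{X^q}\le2\|g\|_{X^q}\qquad(g\in L^2).
\end{equation}

\emph{Step 3: conclusion.} Let $h\in K$, and let $\Sigma$ be the supremum in the statement of the lemma. For $g\in X^{q'}\subset L^2$, \eqref{L} gives
\[
\Big|\int(E^*Sh)\,\ov g\Big|=\Big|\int vh\,\ov{Lg}\Big|\lesssim\sqrt T\,\Sigma\,\|g\|_{X^{q'}} .
\]
Thus $\|E^*Sh\|_{X^q}\lesssim\sqrt T\,\Sigma$. Since $ESh=Sh$, we have $(I-Q)Sh=E^*Sh$. By \eqref{inverse}, $\|Sh\|_{X^q}\lesssim\sqrt T\,\Sigma$. Finally $h=LSh$, so \eqref{L} gives $\|h\|_q\lesssim T\Sigma$. \qed

\appendix
\section{The unit circle: proof of Theorem \ref{t:circle}}\label{s:circle}

We regard $w$ as a $2\pi$-periodic function of $\lambda$, put $z=e^{i\lambda}$ and $r=n$, and take all norms over one period. The periodic extension satisfies \eqref{doubling} with $4T$ in place of $T$. In the setting of \eqref{osc}, it also satisfies the second bound there on all intervals. Hence Lemma \ref{l:W} holds, and \eqref{omega} is trivial since $\omega\lesssim1$.

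Let $\Phi_n$ be the monic orthogonal polynomials and $\Phi_n^*=z^n\ov{\Phi_n}$. We use these standard facts \cite{Si}: $\Phi_n^*(0)=1$; $\Phi_n^*$ is orthogonal to $z,\dots,z^n$ in $L^2_w$; and
\[
\exp\av{\log w}_\T\le\av{|\Phi_n|^2w}_\T=\av{\Phi_n^*w}_\T\le\av w_\T .
\]

\emph{Positive results.} Now $1/W$ is a positive trigonometric polynomial of degree at most $n$. By the Fej\'er--Riesz theorem, $1/W=|F|^2$ for a polynomial $F$ of degree at most $n$ with $F(0)>0$ and no zeros in the closed disc. With the inner function $\Theta=z^n\ov F/F$, put
\[
K=F^{-1}\operatorname{span}\{z,\dots,z^n\}=z(H^2\ominus\Theta H^2).
\]
Parts (b) and (c) of Lemma \ref{l:F} hold for this $K$, for the same reasons. Moreover $F(0)\Phi_n^*=F(1+Z)$ with $Z\in K$, and \eqref{Z} holds because every $h\in K$ has mean zero. Nothing else was used in proving Lemma \ref{l:invert} and Proposition \ref{p:Z}(a),(c), so these remain valid.

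Suppose that $w^{-\delta}\in L^1(\T)$. Since $F(0)^{-2}=\exp\av{\log W}_\T\lesssim\av w_\T$, we get $|\varphi_n|\le C(w)|F||1+Z|$. The proof of \eqref{localbound} then gives \eqref{opuc} for $p=p(q,\delta)$, whenever $\|Z\|_q$ is uniformly bounded. This proves sufficiency in (b). The choices of $q$ and $\delta$ in the proof of Theorem \ref{t:main} give the lower bound in (a).

\emph{Necessity in (b).} For even $R$, periodize the test function $f$ of Section \ref{s:doubling}. The result is a polynomial of degree at most $R$. Its modulus at $x$ is at least $\kappa(0)$, and its squared $L^2_w$ norm is $\lesssim U_R(x)/R$. This gives \eqref{christoffel} with $\sum_{n\le R}|\varphi_n|^2$ in place of the integral. Then \eqref{lower} and Fatou's lemma show that $w^{1-p/2}\in L^1(\T)$.

\emph{The upper bound in (a).} Use the weight \eqref{example} on $[-\pi,\pi)$. Its characteristic is estimated as before, and $\Phi_n$ is comparable to $\varphi_n$ in modulus. In Lemma \ref{l:blowup}, let $r=n$ run through the integers and replace $P_*$ by $\Phi_n^*$. The weak limits of $\Phi_n^*$, $z^{-n}\Phi_n^*$, $w_n\Phi_n^*$ and $z^{-n}w_n\Phi_n^*$ are, respectively,
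\[
\alpha\in H^2,\qquad\beta\in\ov{H^2},\qquad A\in\ov{H^2},\qquad B\in zH^2 .
\]
They are related by the same formulas as before. Also $\alpha(0)=1$, and $\av A_\T=\lim\av{|\Phi_n|^2w_n}_\T>0$. As in \eqref{det}, the function $w_0(|\alpha|^2-|\beta|^2)=\ov A\alpha-B\ov\beta$ is real and lies in $H^1$, so it equals the constant $\av A_\T$. Thus $|\alpha|$ is bounded below on $J$. Step 2 of the lemma is local in $\lambda$ and applies unchanged. Finally, $\Phi_n$ depends continuously on the moments of $w$, so the lengths $\ell_j$ can be chosen as in Section \ref{s:sharp}. \qed

\end{document}
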